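# Tight Bounds for Temporal Reachability in Symmetric Trip Networks, and Nearly Tight Bounds in Strong Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trip network is a digraph with a collection of walks, called trips. Giving each trip a starting time produces a temporal graph, and we want temporal paths to connect as many pairs of nodes as possible. A constant fraction of all pairs is known to be achievable when every trip comes with its reverse, and when the trips are the edges of a strongly connected digraph. We study how well the optimum can be approximated in these two settings.

For symmetric networks we give an optimal approximation algorithm. Let $\sigma\in[2/9,1/4]$ be the largest fraction of pairs that can be guaranteed in all such networks. We achieve this fraction in polynomial time, and we prove that achieving $\sigma+\varepsilon$ is NP-hard even if almost all pairs can be connected. With arbitrary origin–destination requests, the best possible approximation factor is $\Theta(\log n/\log\log n)$. For strongly connected digraphs, we raise the guaranteed fraction from $1/36$ to $1/6$. We also show that $7/32$ cannot be guaranteed, and that approximating the optimum within $32/7$ is NP-hard.

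## 1 Introduction

A transport network can be connected on the map and still leave most of its passengers stranded, since a transfer is possible only if the vehicles meet in the right order. Brunelli, Crescenzi, and Viennot [4] isolated this difficulty by letting every vehicle run once along a fixed route and asking for starting times that connect many pairs of stops. They proved that the problem is essentially inapproximable in general. They also proved that $2/9$ of all pairs can be connected if each route is served in both directions. They left open the case of single-edge trips, for which Bessy, Thomassé, and Viennot [3] later obtained the fraction $1/36$.

Neither positive result looks at the optimum: each connects a fixed fraction of the pairs, however good the network is. It is natural to hope that a network with an almost perfect timetable would allow a much better one to be found. We show that, for symmetric networks, it gives no advantage at all. For digraphs, the possible advantage over our algorithm is a factor smaller than $4/3$.

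### 1.1 Temporal graph model

A *temporal edge* $(u,v,t,\lambda)$ leaves $u$ at time $t$ and arrives in $v$ at time $t+\lambda$, where $\lambda>0$. A *temporal path* is a walk of temporal edges, each leaving no earlier than the previous one arrives. The ordered pair $(u,v)$ is *connected* if $u=v$ or a temporal path leads from $u$ to $v$. We can always take this path to be simple. The *reachability* of a temporal graph is its number of connected pairs.

### 1.2 The trip temporalisation problems

A *trip network* is a digraph on $n$ nodes, with positive travel times, together with a collection of walks called *trips* which cover its nodes and edges. A *temporalisation* $\tau$ gives a starting time to each trip, which then runs without waiting. The problem MRTT asks for a temporalisation of maximum reachability.

The network is *symmetric* if its trips are paired into *lines*, the two trips of a line visiting the same nodes in opposite orders. All our symmetric networks are connected. In the version with *requests*, ordered pairs of distinct nodes have non-negative weights, and we maximise the weight of the connected pairs. The special case of MRTT whose trips are the edges of a digraph is called MRET [2].

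### 1.3 Our results

Table 1 collects our results. All our hardness results hold with unit travel times and with simple, edge-disjoint trips.

Let $\sigma$ be the largest fraction of pairs that can be connected in every symmetric network. We show that *$\sigma n^2$ pairs can be connected in polynomial time* (Theorem 1). Our main result is that *it is NP-hard to distinguish symmetric networks with optimum at least $(1-\varepsilon)n^2$ from those with optimum at most $(\sigma+\varepsilon)n^2$* (Theorem 3). The approximation threshold is therefore exactly $1/\sigma$. We do not determine $\sigma$ numerically, but we have $4\le1/\sigma\le9/2$.

The reduction (Theorem 2) turns any network that is bad for combinatorial reasons into a computationally hard one, so it also applies to requests. There we prove that *an $\Omega(\log\log n/\log n)$ fraction of the weight can always be connected, and beating this by more than a constant factor is NP-hard even if all requests can be connected* (Theorems 4 and 5).

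For single-edge trips, we prove that *every strongly connected digraph has a node ordering in which $n^2/6$ pairs are joined by increasing paths* (Theorem 6). This improves the approximation factor of MRET from 36 to 6, and that of the forward connected pairs problem of [3] from 18 to 3. Conversely, *MRET is NP-hard to approximate within $32/7$ on strongly connected digraphs* (Theorem 7). The constant sought in [3, Problem 1] thus lies in $[1/6,7/32)$. Since $7/32<2/9$, one-way networks are strictly worse than symmetric ones.

| Problem | Approximable within | NP-hard within | Previous factor |
|---|---|---|---|
| Symmetric MRTT | $1/\sigma$ | $1/\sigma-\varepsilon$ | $9/2$ [4] |
| Symmetric MRTT with requests | $O(\log n/\log\log n)$ | $\Omega(\log n/\log\log n)$ | – |
| MRET on strong digraphs | $6$ | $32/7$ | $36$ [3] |

*Table 1: Our results.*

### 1.4 Related work

Göbel, Cerdeira, and Veldman [9] proved that it is NP-complete to decide whether the edges of an undirected graph can be ordered so as to connect all pairs. Morawietz [11] recently characterised the digraphs with this property. Symmetric MRTT and MRET on strong digraphs were shown to be NP-hard in [4] and [2]. To our knowledge, no hardness of approximation was known for either. Deligkas et al. [5] study the parameterised complexity of a single-source variant in which vehicles may be delayed along their route.

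Our version with requests resembles the problem of orienting a tree. There the worst-case satisfiable fraction is $\Theta(1/\log n)$ [10], and an $O(\log n/\log\log n)$-approximation is known [8]. From [8] we borrow the idea of a shallow decomposition with large branching. Our bad example uses the hypercube requests on a binary tree considered in [3], with a different analysis. Our switch gadget encodes forbidden pairs of edges, in the spirit of [7] and of [4, Theorem 1]. Theorem 6 starts from a cycle separator, a tool going back to [1] and used for this problem in [3]. The sliding-window argument that follows it is the new ingredient.

## 2 Preliminary definitions and results

A *schedule* is an ordering of the trips, viewed as the temporalisation that runs them one after another. Its connected pairs do not depend on the travel times. Formally, we define $\sigma$ as the infimum, over all symmetric networks, of the largest fraction of the $n^2$ pairs connected by a schedule. Theorem 9 of [4] states that $\sigma\ge2/9$. The proof of Theorem 3 will show that allowing all temporalisations gives the same infimum.

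We often count only pairs of distinguished nodes, called *terminals*. To *pad* a network is to attach $K$ new nodes to each terminal, each by a line with a single edge.

**Fact 1.** *Consider a network with $n_0$ nodes and $q$ terminals, whose best temporalisation connects $R$ pairs of terminals. After padding, the optimal fraction of connected pairs differs from $R/q^2$ by at most $2n_0/K$. The same holds for schedules.*

*Proof.* Two new nodes are connected only if their terminals are. The converse holds if we run the new trips towards the terminals first and their reverses last. So, with $n=n_0+Kq$, the optimum lies between $K^2R$ and $K^2R+2n_0n$. Divide by $n^2$. ∎

A *tree network* is a symmetric network whose lines are edge-disjoint simple paths forming a tree. It has a set of terminals and a non-terminal *root*. Every node is on at most two lines, while the root and the terminals are on exactly one. The *top* of a line is its node closest to the root, and its *parent* is the other line through its top, if there is one. The lines thus form a rooted tree.

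**Lemma 1.** *Given a symmetric network $N$, we can compute in polynomial time a tree network $N^*$ whose terminals are the nodes of $N$ and in which every childless line has a terminal. Every schedule of $N^*$ yields a schedule of $N$ connecting at least the same pairs of terminals.*

*Proof.* Assign each node to a line through it. Take a spanning tree of the intersection graph of the lines, and repeatedly delete its leaves with no assigned node. On each remaining line, mark a position for each assigned node. Also mark a transfer position for each neighbour in the spanning tree, using the same node on both lines.

Replace each line by a simple path with one node per mark, in the same order and with ties broken arbitrarily. Identify the two nodes of each transfer, and append a root to one line. A journey in $N^*$ is then also a journey in $N$, using the corresponding trips in the same order. The deleted lines can be scheduled last. ∎

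## 3 Symmetric trip networks

**Theorem 1.** *Given a symmetric network, a schedule with reachability at least $\sigma n^2$ can be computed in polynomial time.*

*Proof.* By Fact 1 with $K\to\infty$, some schedule of $N^*$ connects at least $\sigma n^2$ pairs of terminals. By Lemma 1, it is enough to find an optimal schedule of $N^*$.

Let $N^*$ have $m$ lines. Give each trip a rank in $\{1,\dots,2m\}$, with ties allowed, and call a path of the tree *good* if the rank increases at every change of trip. Breaking ties preserves good paths. We therefore have to maximise the number of good paths between terminals.

Let $v$ be a non-root node and $e$ the edge to its parent node. The *signature* of $v$ consists of the ranks of the two trips through $e$ and two counts: the terminals in the subtree of $v$ with a good path to the parent of $v$, and those with a good path from it. There are polynomially many signatures.

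The signatures of the children of $v$ and the ranks on $e$ determine the signature of $v$, as well as the number of good terminal paths whose highest node is $v$. The only constraint is that edges at $v$ belonging to the same trip agree on its rank. All degrees are at most 4. Hence we can compute bottom-up, for each node and each signature, the largest number of good terminal paths in its subtree. ∎

### 3.1 A matching hardness result

The idea is to simulate waiting. We insert a long path in each line, so that its vehicles are held while passengers travel to the root and back. The lines are joined by gadgets that can be crossed quickly only if a formula is satisfiable. If the crossings are slow, holding the vehicles is useless.

**Lemma 2.** *Given a 3-CNF formula $\Phi$ with $m$ clauses and an integer $\Lambda\ge2$, let $f=m(3m+2)$. In time polynomial in $m$ and $\Lambda$ we can build a symmetric network with two distinguished ends, called a switch, with the following properties.*

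1. *If $\Phi$ is satisfiable then, for all $t_1,t_2$, some temporalisation allows crossing the switch in one direction during $[t_1,t_1+f]$ and in the other during $[t_2,t_2+f]$.*
2. *Otherwise, in every temporalisation, every crossing lasts longer than $\Lambda$.*

*Proof.* Take nodes $w_0,\dots,w_m$, with ends $w_0$ and $w_m$. For each literal occurrence $o$ in clause $j$, add a path $P_o$ with $3m+2$ edges from $w_{j-1}$ to $w_j$. Name its $3m$ inner edges $e(o,o')$, where $o'$ ranges over all occurrences.

For each unordered pair of occurrences $o,o'$ of opposite literals, add a line. One of its trips traverses $e(o,o')$ towards $w_m$, then a new path of $\Lambda$ edges, called a *link*, and then $e(o',o)$ towards $w_m$. Every other edge is a line by itself.

If $\Phi$ is satisfiable, concatenate the paths of one true occurrence per clause. The resulting $f$ edges belong to distinct lines, so both directions can be timed as we wish.

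Conversely, a simple crossing of duration at most $\Lambda$ cannot use a link, so it follows one path $P_o$ per clause. If $\Phi$ is unsatisfiable, two of these occurrences $o,o'$ are opposite. The crossing then uses $e(o,o')$ and $e(o',o)$ on the same trip, at times differing by $\Lambda+1$, a contradiction. ∎

**Theorem 2.** *Given a tree network $N$ and a 3-CNF formula $\Phi$, we can build in polynomial time a symmetric network $N'$ with the same terminals such that the following hold.*

1. *If $\Phi$ is satisfiable, some temporalisation of $N'$ connects all pairs of terminals.*
2. *Otherwise, for every temporalisation of $N'$, some schedule of $N$ connects at least the same pairs of terminals.*

*Proof.* Let $g$ be the number of nodes of $N$, and set $h=f+g$ and $\Lambda=3gh$. The line through the root has depth 1.

**Construction.** Take node-disjoint copies of the lines of $N$, called *main lines*, and a new node $r$. In each main line of depth $j$, replace the top by a *delay path* of $2jh$ edges. Join each end of the delay path, by its own switch, to the copy of that top on the parent line, or to $r$ if $j=1$. Every main trip lasts at most $g+2gh\le\Lambda$.

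**If $\Phi$ is satisfiable.** Let both trips of a main line of depth $j$ enter its delay path at time $-jh$, so that they leave it at time $jh$. Consider a node of the line outside the delay path. One trip visits it during $[-jh-g,-jh]$ on its way to the delay path. The other visits it during $[jh,jh+g]$ coming from the delay path.

Let both switches of this line be crossed upwards during $[-jh,-jh+f]$ and downwards during $[jh-f,jh]$. Since $jh-f=(j-1)h+g$, all transfers between consecutive depths succeed. Thus every terminal reaches $r$ before time 0, and is reached from $r$ after time 0.

**If $\Phi$ is not satisfiable.** Given $\tau$, order the trips of $N$ by the starting times of their copies. A simple temporal path between terminals consists of switch crossings and of pieces of main trips, with a crossing between any two such pieces.

Suppose that it uses the main trip $T$ and later the main trip $T'$. It leaves $T$ at a time at least $\tau(T)$ and boards $T'$ at a time at most $\tau(T')+\Lambda$. More than $\Lambda$ time units pass in between, so $\tau(T)<\tau(T')$. Contracting the switches and the delay paths therefore gives a walk in $N$ that respects the schedule. ∎

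We now provide bad tree networks. The nodes of $B_d$ are the binary strings of length at most $d$. Its lines are $\langle w0,w,w1\rangle$ for $|w|<d$, its root is the empty string, and its terminals are its $2^d$ leaves.

**Lemma 3.** *Every schedule of $B_d$ satisfies the following.*

1. *For even $d\to\infty$, it connects at most a fraction $1/4+o(1)$ of the pairs of leaves.*
2. *It connects at most a fraction $2(\log_2d+3)/d$ of the $d2^d$ pairs of leaves that differ in exactly one bit.*

*Proof.* Let $u_j$ be the ancestor at depth $j$ of a leaf $u$. Let $U_j(u)$ be the trip going from $u_{j+1}$ to $u_j$, and let $D_j(u)$ be its reverse. We write $<$ for the order of the schedule. Then $u$ reaches $u_i$ if and only if $U_{d-1}(u)<\dots<U_i(u)$, and $u_i$ reaches $u$ if and only if $D_i(u)<\dots<D_{d-1}(u)$.

Call $u$ *late at $j$* if $U_j(u)>D_j(u)$. The two sides of a line exchange the roles of its trips. Hence, for a uniformly random leaf, the events of being late at $0,\dots,d-1$ are independent and have probability $1/2$.

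(1) Let $i=d/2$, and suppose that $u$ and $u_i$ reach each other. If $u$ is late at $j>i$, then $U_{j-1}>U_j>D_j>D_{j-1}$, so $u$ is late at $j-1$. Only $i+1$ lateness patterns are thus possible at depths $i,\dots,d-1$.

Let $\alpha$ and $\beta$ be the fractions of leaves $u$ that reach $u_i$ and that are reached from $u_i$. We have shown that $\alpha+\beta\le1+(i+1)2^{-i}$. The fraction of connected pairs is at most $\alpha\beta+2^{-i}\le1/4+o(1)$.

(2) Let $a(u)$ be the least $i$ such that $u$ reaches $u_i$, and $b(u)$ the least $i$ such that $u_i$ reaches $u$. Consider a connected pair $(u,v)$ that differs only in bit $j+1$. Its path uses the trip $T=U_j(u)=D_j(v)$, and $i=\max\{a(u),b(v)\}$ is at most $j$. For $i\le i'<j$ we have
$$U_{i'}(u)>T>D_{i'}(v)=D_{i'}(u),$$
so $u$ and $v$ are both late at all these depths.

Charge the pair to $u$ if $i=a(u)$, and to $v$ otherwise. A leaf whose longest run of late depths has length $R$ is charged at most $2(R+1)$ times. Since $\Pr[R\ge x]\le d2^{-x}$ for every integer $x\geq1$, the mean of $R$ is at most $\log_2d+2$. ∎

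**Theorem 3.** *We have $\sigma\le1/4$. For every $\varepsilon>0$, it is NP-hard to distinguish symmetric networks with maximum reachability at least $(1-\varepsilon)n^2$ from those with maximum reachability at most $(\sigma+\varepsilon)n^2$.*

*Proof.* The first statement follows from Lemma 3 and Fact 1. For the second, fix a symmetric network $N$ in which no schedule connects more than a fraction $\sigma+\varepsilon/2$ of the pairs. By Lemma 1, the same is true of the terminals of $N^*$. Apply Theorem 2 to $N^*$ and $\Phi$, and pad the result so that the error in Fact 1 is at most $\varepsilon/2$. ∎

### 3.2 Arbitrary requests

**Theorem 4.** *Let $k$ be the least integer with $k^k>n$, so that $k=O(\log n/\log\log n)$. Given a symmetric network with requests, we can compute in polynomial time a schedule connecting a fraction at least $1/(32k)$ of their total weight.*

*Proof.* We work in $N^*$. For a request $(u,v)$, let $Z$ be the highest line on its path. The path uses a trip $T$ of $Z$ from a node $a$ to a node $b$, neither of which is the top of $Z$. Call the request *inward* if $T$ visits $a$ before the top of $Z$.

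If $(u,v)$ is not inward, then $(v,u)$ is. Moreover, reversing a schedule and exchanging the two trips of every line reverses all connected pairs. We may thus assume that inward requests carry at least half of the weight.

**Blocks.** The *level* of a line is $\lfloor\log_ks\rfloor$, where $s$ is the number of terminals on it and on its descendants. A *block* is a maximal subtree of lines of equal level. A descending path of lines meets at most $k$ blocks. Each block has fewer than $k$ leaves, so we can partition it into $k$ descending paths, some possibly empty.

**Random choices.** Independently in each block, do the following.

- Choose one of its $k$ paths uniformly at random, and call it $P$.
- With probability $1/2$, *fold* the block: the lines from its highest line down to the last line of $P$ form one *group*. Nothing happens if $P$ is empty.
- *Mark* each line outside the block whose parent is in $P$, independently with probability $1/2$.

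Every line not in a fold is a group by itself.

**The schedule.** First run the marked lines and all their descendants from the bottom up, with the two trips of each line consecutive. These lines form a union of blocks.

Then run the remaining groups from the top down. In a group $L_1,\dots,L_j$, the *down trip* of $L_i$ is the one leading from its top to the top of $L_{i+1}$, and the other is its *up trip*. For $L_j$ the choice is arbitrary. Run the down trips of $L_1,\dots,L_j$ and then the up trips of $L_j,\dots,L_1$. While a group runs, the top of $L_1$ reaches all nodes of the group.

**Analysis.** Fix an inward request $(u,v)$, and let $B$ be the block of $Z$. Let $Y$ be the lowest line of $B$ on the path from $u$ to the root. Consider the following events.

1. The path chosen in $B$ contains $Y$.
2. $B$ is folded if and only if $Y\ne Z$.
3. If $u$ is not on $Y$, the child of $Y$ leading to $u$ is marked.
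4. No line between $v$ and the root is marked.

At most $k-1$ lines between $v$ and the root can be marked. At most one of them has its parent in $B$, and it differs from the line in event 3. Each of the others is marked with probability $1/(2k)$, independently of the choices in $B$. So the four events hold together with probability at least $1/(16k)$.

Suppose that they hold. Then $u$ reaches a node of $Y$ before any group runs. If $Y=Z$, this node is $a$, and $T$ leads on to $b$. Otherwise, one trip of $Y$ leads to its top, and the later up trips of the fold lead to $a$. As the request is inward, the up trip of $Z$ is $T$, which again leads to $b$. From $b$, the path to $v$ descends through groups that run later, entering each at its top. Hence $(u,v)$ is connected.

The conditional probabilities of these events are easy to compute, so the method of conditional expectations makes the algorithm deterministic. ∎

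**Theorem 5.** *There is a constant $c>0$ such that symmetric MRTT with unit-weight requests is NP-hard to approximate within $c\log n/\log\log n$, even if all requests can be connected simultaneously.*

*Proof.* Apply Theorem 2 to $B_d$ with $d=\lceil\log_2|\Phi|\rceil$, and request the pairs of leaves that differ in one bit. The resulting network has $\log n=\Theta(d)$. If $\Phi$ is satisfiable, all requests can be connected. Otherwise, by Lemma 3, only an $O(\log d/d)$ fraction can. ∎

## 4 Strongly connected digraphs

Let $D$ be a strongly connected digraph. Given an ordering of its nodes, a pair $(u,v)$ is *forward* if an increasing path leads from $u$ to $v$. Scheduling the edges by the positions of their tails connects all forward pairs.

**Theorem 6.** *An ordering of $D$ with at least $n^2/6$ forward pairs can be computed in polynomial time.*

For $n<6$ the pairs $(v,v)$ suffice, so assume $n\ge6$. Given a directed cycle $C$, an *exit* of a node $v$ is the last node of a path from $v$ that meets $C$ only in that node. *Entries* are defined in the same way, with paths from $C$ to $v$. A node of $C$ is its own unique entry and exit. Nodes in the same strong component of $D-C$ have the same entries and exits.

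**Lemma 4.** *In polynomial time we can find either an ordering with $n^2/6$ forward pairs, or a cycle $C$ such that all strong components of $D-C$ have at most $n/3$ nodes.*

*Proof.* Start from any cycle $C$, and suppose that $D-C$ has a strong component $Q$ with more than $n/3$ nodes. Take a shortest arc of $C$ of positive length, possibly all of $C$, from an entry of $Q$ to an exit of $Q$. Its interior contains no entry or exit of $Q$. Replace this arc by a path through $Q$ with inner nodes outside $C$. This gives a simple cycle $C'$, since a node both upstream and downstream of $Q$ in $D-C$ lies in $Q$.

The cycle $C'$ contains all exits of $Q$ and a node of $Q$. So every strong component of $D-C'$ that meets $Q$ is a proper subset of $Q$. By iterating, we obtain either the required cycle or two disjoint strongly connected sets $Q,Q'$, each with more than $n/3$ nodes.

In the latter case, every node reaches one of the two sets while avoiding the other. Say that $n/2$ nodes reach $Q$ while avoiding $Q'$. Let $z$ be the end of a shortest path from $Q$ to $Q'$. Order the nodes outside $Q'$ by decreasing distance to $z$ in $D-(Q'\setminus\{z\})$, and then order $Q'$ by increasing distance from $z$ within $Q'$. This gives at least $(n/2)(n/3)$ forward pairs. ∎

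### 4.1 Sliding a window along the cycle

Fix a cycle $C=z_0\dots z_{\ell-1}$ as in Lemma 4, with indices modulo $\ell$, and let $\theta=\lfloor n/3\rfloor$. A *component* is a strong component of $D-C$ or a single node of $C$. Choose distinct numbers $\delta(v)\in(0,1)$ that are consecutive on each component and decrease along the edges between different components of $D-C$.

We unroll $C$ onto the real line. Let $z_a$ be an exit of $v$, and let $b$ be the largest integer less than $a+\ell$ such that $z_b$ is an exit of $v$. Then $[a,b+\delta(v)]$ is an *in-item* of $v$. With entries in place of exits, $[a+\delta(v),b+1]$ is an *out-item* of $v$.

A *bundle* is the set of all items with the same kind, component, and value of $a$. It has at most $\theta$ items. In-items have distinct right ends, out-items have distinct left ends, and none of these ends is an integer. Reversing the edges, reflecting the real line, and replacing $\delta$ by $1-\delta$ exchanges the two kinds of items.

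A *window* is an interval $[c,t]$. Let $x(c,t)$ and $y(c,t)$ count the in-items and out-items it contains. It *cuts* a bundle if it contains some but not all of its items. Its *loss* $L(c,t)$ is the number of pairs formed by an out-item and an in-item of the window such that the first ends no later than the second starts. Thus an in-item starting at $a$ contributes $y(c,a)$ to the loss.

**Lemma 5.** *If $c$ is an integer, $x=x(c,t)<n$, and $[c,t]$ cuts no bundle of in-items, then we can compute an ordering with at least $x(n-x)-L(c,t)$ forward pairs.*

*Proof.* Order the cycle as $z_c,\dots,z_{c+\ell-1}$. As $x<n$, we have $t<c+\ell$, so the in-items of the window belong to $x$ distinct nodes. Let $S$ be the set of these nodes. No edge of $D-C$ leaves $S$. Within a component this holds because no bundle is cut. Between components, it holds because the set of exits can only shrink and $\delta$ decreases.

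Put $S\setminus C$ first, by decreasing distance to the first exit. Put $C$ next. Put the other nodes last, by increasing distance from the last entry. Here distances refer to paths meeting $C$ only once. Each node of $S$ then has an increasing path to its first exit, and each other node has one from its last entry.

A pair $(u,v)$ with $u\in S$ and $v\notin S$ is therefore forward unless the last entry of $v$ strictly precedes the first exit of $u$. In that case, items of $v$ and $u$ form a pair counted in $L(c,t)$. ∎

For each integer $s$ of a window, let
$$M(s)=y(c,s)+x(s,t).$$
The window is *admissible* if $M(s)\le\theta$ for all such $s$, and $s$ is *tight* if $M(s)=\theta$. An admissible window is *left-tight* if $c$ is a tight integer, and *right-tight* if $t$ is. A left-tight window cuts at most one bundle of in-items. The size of this bundle is its *cut size*, which is 0 if no such bundle exists. For right-tight windows we use out-items instead.

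**Lemma 6.**

1. *Suppose that $M(s)\le\theta$ for all integers $s\in[c,t)$. Then $L(c,t)\le\binom\theta2$. If the window also contains a whole bundle of $w$ in-items, then $L(c,t)\le\binom\theta2-\binom w2$.*
2. *A left-tight or right-tight window with loss $L$ and cut size $w$ yields an ordering with at least $\theta(n-\theta)-L-\binom w2$ forward pairs.*

*Proof.* (1) List the in-items of the window by non-increasing left end, keeping bundles consecutive. There are at most $\theta$ of them. The $j$-th, starting at $a$, contributes $y(c,a)\le\theta-x(a,t)\le\theta-j$. Within a bundle, $j$ can be replaced by the last index of the bundle, which saves $\binom w2$.

(2) By symmetry, assume that the window is left-tight. If $w=0$, apply Lemma 5. Otherwise, let $\lambda$ items of the cut bundle lie inside the window and $r=w-\lambda$ outside. Move $t$ so as to include the whole bundle with probability $\lambda/w$, and to exclude it otherwise. The number of in-items has mean $\theta$ and variance $\lambda r\le\binom w2$. The loss has mean $L$, since all items of the bundle contribute equally. Lemma 5 gives the bound in expectation. ∎

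**Lemma 7.** *Let $[c,t]$ be admissible and have a tight integer $s_0$. Then there is a window $[c',t']$ with $c\le c'\le s_0$ and $t'\ge t$ such that either*

1. *it is left-tight, or*
2. *$t'$ is an integer, $y(c',t')\ge\theta$, and $M(s)\le\theta$ for all integers $s\in[c',t')$.*

*In the second case, increasing $c'$ until $y(c',t')=\theta$ gives a right-tight window with no larger loss.*

*Proof.* The key observation is that, for $s<s'$, the difference $M(s')-M(s)$ never increases when $c$ or $t$ increases. Indeed, it equals the number of out-items of the window ending in $(s,s']$ minus the number of its in-items starting in $[s,s')$.

We proceed in rounds. Let $s\le s_0$ be the smallest tight integer. Increase $c$ until it reaches $s$ or has just passed the left end of an item counted in $y(c,s)$. In the first case the window is left-tight. In the second, $M(s)=\theta-1$ and no integer in $[c,s]$ is tight. Now increase $t$ until some integer in $[c,s]$ becomes tight, or until $t$ reaches an integer with $y(c,t)\ge\theta$. One of these happens, since $x(s,s+\ell)\ge n$.

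We check that the bound $\theta$ is preserved. The values of $M$ in $[c,s]$ grow by unit steps, so they stay at most $\theta$. An integer $s'>s$ present at the start of the round had $M(s')\le M(s)$ at that time. An integer $s'$ entering the window without stopping the round has $M(s')=y(c,s')\le\theta-1\le M(s)$ when it enters. By the observation, $M(s')\le M(s)\le\theta$ from then on in both cases.

So the round ends either in case 2, or in an admissible window with a tight integer at most $s$. In every completed round, $c$ passes the left end of an item and stays at most $s_0$. Hence the process terminates. ∎

*Proof of Theorem 6.* As $\theta\ge2$, we have
$$F:=\theta(n-\theta)-\binom\theta2=\frac{n^2}6-\frac32\Big(\frac n3-\theta\Big)^2+\frac\theta2\ \ge\ \frac{n^2}6 .$$
We show that Lemma 5, or its mirror image, gives $F$ forward pairs for some window. Up to translation by $\ell$ there are only polynomially many relevant windows, so the algorithm can try them all.

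Starting from $[0,0]$, increase $t$ until some integer is tight or $t$ is an integer with $y(0,t)\ge\theta$. We can then apply Lemma 7, or we are already in its second case. So a left-tight or right-tight window exists. Let $w$ be the largest cut size of any such window. If $w=0$, Lemma 6 concludes the proof.

Otherwise, by symmetry, a left-tight window $[c,t]$ cuts a bundle of $w$ in-items starting at some integer $q$. Choose it with $q-c$ minimum. Let $r$ be the number of items of this bundle outside the window, let $t^*$ be their largest right end, and let $\omega=y(c,q)$. There is no integer in $[t,t^*]$.

**Case $\omega+r\le\theta$.** Lemma 5 applied to $[c,t^*]$ gives at least
$$\theta(n-\theta)-L(c,t)+r(n-2\theta-r-\omega)\ \ge\ F$$
forward pairs.

**Case $\omega+r>\theta$.** Then $\omega>0$, so $c<q$. Increase $c$ slightly, without losing any out-item. Then increase $t$, if necessary, until some integer at most $q$ is tight. This happens before $t^*$, where we would have $M(q)\ge\omega+r>\theta$. Only items of the bundle enter, so the values of $M$ beyond $q$ do not change and the window is admissible.

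Lemma 7 now gives a window $[c',t']$ with $c<c'\le q$ and $t'\ge t$. If $t'<t^*$, then $t'$ is not an integer. The window would then be left-tight and cut the same bundle, contradicting the minimality of $q-c$. Hence it contains the whole bundle, and its loss is at most $\binom\theta2-\binom w2$ by Lemma 6(1).

We thus have a left-tight or right-tight window with at most this loss. Its cut size is at most $w$ by the choice of $w$. Lemma 6(2) gives $F$ forward pairs. ∎

### 4.2 An upper bound and a hardness result

Our construction reduces to the following inequality.

**Lemma 8.** *Let $I\subseteq[0,1]^2$ be measurable. The pairs of points $(s,v)\in I$, $(s',v')\in[0,1]^2\setminus I$ with $v+s'\le1$ form a set of measure less than $0.2184$.*

*Proof.* Let $A(\varphi,\psi)=\iint_{v+s\le1}\varphi(v)\psi(s)\,dv\,ds$. Let $\eta$ be the indicator function of $I$ minus that of $\{v\le s\}$. Put $\alpha(v)=\int\eta\,ds$ and $\beta(s)=\int\eta\,dv$. The measure in question is
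$$A(1-v+\alpha,\,1-s-\beta)=\tfrac5{24}-J-A(\alpha,\beta),\qquad J=\tfrac12\iint\eta\,(v^2-s^2).$$

For fixed $s$, the section of $I$ has measure $s+\beta(s)$. Its contribution to $J$ is smallest when it is the interval $[0,s+\beta(s)]$. Hence $\beta(s)\ge-s$ and
$$J\ge\int\big(s\beta^2/2+\beta^3/6\big)\,ds.$$
By symmetry, both statements also hold for $-\alpha$.

The functions $\cos((2j+1)\pi v/2)$, for $j\ge0$, form an orthogonal eigenbasis of the symmetric form $A$, with eigenvalues $2(-1)^j/((2j+1)\pi)$. Thus $-A(\varphi,\varphi)\le\kappa\|\varphi\|_2^2$, where $\kappa=2/(3\pi)$. If $\int\psi=0$, Wirtinger's inequality applied to the primitive of $\psi$ gives $A(\psi,\psi)\le\|\psi\|_2^2/(2\pi)\le\kappa\|\psi\|_2^2$. Taking $\varphi=(\alpha+\beta)/2$ and $\psi=(\alpha-\beta)/2$, we obtain
$$-A(\alpha,\beta)\le\tfrac\kappa2\big(\|\alpha\|_2^2+\|\beta\|_2^2\big).$$

Finally, the quantity $(\kappa-s/2)\beta^2-\beta^3/6$ is at most $\frac{16}3(\kappa-s/2)_+^3$ for $\beta\ge0$, and at most $(\kappa-s/3)_+s^2$ for $-s\le\beta<0$. Integrating the sum of these bounds gives $\kappa\|\beta\|_2^2-J\le(\frac83+\frac94)\kappa^4$, and likewise for $\alpha$. The measure is therefore at most $\frac5{24}+\frac{59}{12}\kappa^4<0.2184$. ∎

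**Theorem 7.** *For every $\varepsilon>0$, it is NP-hard to distinguish strongly connected digraphs whose MRET optimum is at least $(1-\varepsilon)n^2$ from those whose optimum is at most $0.2187\,n^2<7n^2/32$.*

*Proof.* Given a digraph $H$ with nodes $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are edge-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [6]. We may assume that each $s_i$ reaches $t_i$, and that every node lies on a walk from $\{s_1,s_2\}$ to $\{t_1,t_2\}$. A *crossing* of two pairs $(p_1,q_1)$ and $(p_2,q_2)$ is a new copy of $H$ together with the edges $e_i=(p_i,s_i)$ and $f_i=(t_i,q_i)$, for $i=1,2$.

**Construction.** Let $k=10^4$. Take a node $r$ and nodes $a_j,b_j$ for $1\le j\le k$. For each pair $(u,v)\in\{1,\dots,k\}^2$, take a terminal $z=z_{u,v}$ and a node $z'$. Add the following crossings.

- For each $j$, *hub $j$* is a crossing of $(a_j,r)$ and $(r,b_j)$.
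- The *outer crossing* of $z_{u,v}$ is a crossing of $(z',a_v)$ and $(b_u,z')$.
- Its *inner crossing* is a crossing of $(z,z')$ and $(z',z)$.

The resulting digraph is strongly connected.

**If the two paths exist.** Schedule the first paths, with their edges $e_1$ and $f_1$, in the inner crossings, then the outer crossings, then the hubs. Next schedule the second paths in the hubs, then the outer crossings, then the inner crossings. All pairs of terminals are connected through $r$.

**If they do not exist.** Fix a temporalisation $\tau$. A simple temporal path from a terminal $z_{u,v}$ to another terminal starts by traversing the inner and then the outer crossing of $z_{u,v}$, each from $e_1$ to $f_1$. It then enters hub $v$ by $e_1$. Symmetrically, a simple temporal path from another terminal to $z_{u,v}$ ends by leaving hub $u$ by $f_2$ and traversing the outer and then the inner crossing, each from $e_2$ to $f_2$.

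If both paths existed, they would share an edge in the inner crossing and an edge in the outer one, and would use these two edges in opposite orders. This is impossible. Hence every connected pair of distinct terminals goes from some fixed set $I$ of terminals to its complement.

In hub $j$, let $\gamma_j$ be the earliest time of an edge $f_i$ that is reached from $e_1$ by a temporal path through the hub, or $\infty$ if there is none. We claim that any edge $e\in\{e_1,e_2\}$ that reaches $f_2$ through the hub has $\tau(e)<\gamma_j$. This is clear unless $e=e_2$ and $\gamma_j$ is attained by $f_1$. In that case, the paths from $e_1$ to $f_1$ and from $e_2$ to $f_2$ share an edge, which comes after $e_2$ and before $f_1$.

Suppose that $z_{u,v}$ reaches another terminal $z_{u',v'}$, with $v\ne u'$. The path leaves hub $v$ at a time at least $\gamma_v$, and later enters hub $u'$ at a time less than $\gamma_{u'}$. After renumbering the hubs by non-decreasing $\gamma_j$, every connected pair of distinct terminals thus satisfies $v\le u'$.

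Represent $z_{u,v}$ by the square of side $1/k$ with lower-left corner $(1-u/k,(v-1)/k)$. Lemma 8 bounds the number of connected pairs of distinct terminals with $v<u'$ by $0.2184\,k^4$. There are $k^3$ pairs with $v=u'$, and $k^2$ pairs of equal terminals. The connected fraction is therefore less than $0.2186$. Padding, as in Fact 1, completes the proof. ∎

## 5 Open problems

The value of $\sigma$ remains to be found. By Lemma 1, this is a purely combinatorial question about tree networks. For strongly connected digraphs, the best guaranteed fraction lies between $1/6$ and $7/32$. We do not know whether its inverse is the approximation threshold, as it is for symmetric networks.

Finally, our reductions rely on either travel times or edge directions. Determining the approximation threshold in the undirected single-edge model of [9] seems to require a different gadget.
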